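# A Direct Proof of Relative Completeness for Parametric Proof Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit Cheng and Farzan's theorem that finitely generated *parametric proof spaces* are complete relative to universally quantified invariants. The original proof passes through an auxiliary proof system, whose assertions mention control locations, and then translates derivations out of it. We give a self-contained proof that stays in the original system and uses one axiom scheme and one induction on the length of a run. The hypotheses are unchanged, and every axiom we produce contains exactly one command.

## 1 Introduction

This paper concerns two ways of certifying the safety of a *parameterized program*, which is a family of concurrent programs laid out on communication topologies such as stars or forests. One certificate is an *Ashcroft invariant* [1], an inductive invariant that quantifies universally over $k$ nodes. The other is a *proof space* [4], a set of Hoare triples that is closed under three combinatorial rules and refutes each run leading to an error.

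Cheng and Farzan [2] extend both notions to arbitrary topologies. Their relative completeness theorem turns an invariant into a finitely generated proof space, provided that every $(k+1)$-tuple of nodes lies in a copy of one of finitely many finite members of the family.

The difficulty is a mismatch of languages. An invariant speaks of topology, control locations and data, whereas the assertions of a proof space speak only of data. A proof space also has no semantic rule of consequence, so its assertions must fit together syntactically. The proof in [2] bridges the gap in stages. It introduces extended proof spaces that can mention locations, extracts three kinds of extended triples from the invariant, and transports each kind by symmetry. It then assembles extended derivations and translates them back by an induction over derivations.

Our starting point is that a run determines its own control locations, so nothing about them needs to be derived. Given the locations, we attach to each $k$-tuple of nodes a data assertion, its *residue* (Definition 5.3). The residue is $\bot$ if the tuple sees the error location and $\top$ if it sees only the initial location. Otherwise it is the invariant with everything except the data evaluated.

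The first two cases absorb the initialization and safety conditions of the invariant, leaving a single axiom scheme (Lemma 5.2). One induction shows that every residue is derivable after every nonempty run (Lemma 5.3). After an error run some residue is $\bot$, which gives the theorem (Theorem 5.4). All proofs are in Appendix A, and they assume no result of [2].

## 2 An Example on the Star Topology

Consider $n\ge 2$ threads, each with an integer variable $x$, that share an integer counter $g$. A thread first executes

$$\mathsf{take}:\quad x:=g;\ g:=g+1$$

atomically and arrives at location $l_1$. From there, the command $\mathsf{check}$, which is $\mathtt{assume}\ x\ge g$, leads to the error location. An invariant with one quantifier proves safety: no node $a$ is at the error location, and if $a$ is at $l_1$, then the assertion $t(a):=(x_a<g)$ holds.

Suppressing redundant truth constants, the residue of a thread $a$ is $\top$ at the initial location, $t(a)$ at $l_1$, and $\bot$ at the error location. Each of our axioms takes one step of the two-thread program. It assumes all residues before the step and concludes one residue after it. For example:

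$$\{\top\}\,\langle\mathsf{take}:a\rangle\,\{t(a)\},\qquad \{t(a)\}\,\langle\mathsf{take}:b\rangle\,\{t(a)\},$$

$$\{t(a)\}\,\langle\mathsf{take}:b\rangle\,\{t(b)\},\qquad \{t(a)\wedge t(b)\}\,\langle\mathsf{check}:a\rangle\,\{\bot\}.$$

The first three yield both $t(a)$ and $t(b)$ after $\langle\mathsf{take}:a\rangle\langle\mathsf{take}:b\rangle$. The fourth then refutes the extension of this run by $\langle\mathsf{check}:a\rangle$. The general proof has the same shape.

## 3 Background

A *topology* is a structure, possibly infinite, over a fixed vocabulary $\mathcal V_{\mathsf{Node}}$. Its elements are *nodes*. The *neighbourhood* $N(\vec a)$ of a tuple is the substructure it generates, that is, the set of values $t(\vec a)$ of terms $t$.

An *embedding* $f$ is an injection that commutes with the functions and preserves and reflects the predicates. Thus $f(t(\vec a))=t(f(\vec a))$, and $\vec a$ and $f(\vec a)$ satisfy the same atomic formulas. A *local isomorphism* from $\vec a$ to $\vec b$ is an isomorphism $N(\vec a)\to N(\vec b)$ sending $\vec a$ to $\vec b$. An embedding $f$ restricts to a local isomorphism from any tuple $\vec a$ to $f(\vec a)$.

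## 4 Parameterized Programs and Proof Spaces

The definitions in this section and in Section 5.1 are those of [2], in lighter notation.

### 4.1 Programs over Topologies

Fix a nonempty data structure $\mathbb D$, a finite set $\mathbf L$ of locations containing $l_{\mathrm{init}}\neq l_{\mathrm{err}}$, and a finite set $\Sigma$ of commands with maps $\mathsf{src},\mathsf{tgt}:\Sigma\to\mathbf L$.

A *program* $\mathbf P_i$ over a topology $\mathbb T_i$ assigns to each node $v$ a set $P_i(v)\subseteq\Sigma$. It also assigns to each indexed command $\langle\sigma:v\rangle$ a binary relation on valuations $N(v)\to\mathbb D$. The command acts on valuations of any larger set of nodes by leaving the other variables unchanged.

A *state* is a pair $(\lambda,\mu)$ of a location map $\lambda:\mathbb T_i\to\mathbf L$ and a valuation $\mu:\mathbb T_i\to\mathbb D$. There is a *control step* $\lambda\xrightarrow{\sigma:v}\lambda'$ when

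$$\sigma\in P_i(v),\qquad \lambda(v)=\mathsf{src}(\sigma),\qquad \lambda'=\lambda[v\mapsto\mathsf{tgt}(\sigma)].$$

It gives a *transition* $(\lambda,\mu)\to(\lambda',\mu')$ when $\langle\sigma:v\rangle$ relates $\mu$ to $\mu'$.

Let $\lambda_{\mathrm{init}}$ be the constant map with value $l_{\mathrm{init}}$. A *run* is a word of indexed commands labelling a sequence of control steps from $\lambda_{\mathrm{init}}$. It is an *error run* if its final location map takes the value $l_{\mathrm{err}}$.

A *parameterized program* is a family $\mathcal P=\{\mathbf P_i\}_{i\in\mathcal I}$ that respects local isomorphisms. This means that whenever $\beta$ is a local isomorphism from $v\in\mathbb T_i$ to $w\in\mathbb T_j$, we have $P_i(v)=P_j(w)$, and $\mu\mapsto\mu\circ\beta$ carries the relation of $\langle\sigma:w\rangle$ onto that of $\langle\sigma:v\rangle$ for every $\sigma$.

### 4.2 Parametric Proof Spaces

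A *universal structure* $\mathbb T$ contains every $\mathbb T_i$ as a substructure. A node of $\mathbb T$ that is locally isomorphic to a node of some $\mathbb T_i$ inherits that node's command relations. All other nodes get empty relations. The command relations therefore respect local isomorphisms throughout $\mathbb T$.

An *assertion* is a first-order formula about $\mathbb D$ with its free variables replaced by symbols $\mathsf{val}(c)$, for nodes $c\in\mathbb T$. For a map $f$ on nodes, $f(A)$ is the assertion $A$ with its nodes renamed by $f$.

A Hoare triple $\{A\}\,\rho\,\{B\}$ is *valid* if every execution of the word $\rho$ from a valuation satisfying $A$ ends in one satisfying $B$. Here valuations are taken on the neighbourhood of the nodes occurring in the triple. Any larger set of nodes gives the same notion, since the additional variables are neither read nor changed.

There are three rules.

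- **Sequencing.** From $\{A\}\,\rho\,\{B\}$ and $\{B'\}\,\rho'\,\{C\}$, where each conjunct of $B'$ is a conjunct of $B$, infer $\{A\}\,\rho\rho'\,\{C\}$.
- **Conjunction.** From $\{A\}\,\rho\,\{B\}$ and $\{A'\}\,\rho\,\{B'\}$, infer $\{A\wedge A'\}\,\rho\,\{B\wedge B'\}$.
- **Symmetry** (S-param in [2]). From a triple, infer its renaming by a local isomorphism from the tuple of nodes occurring in it to another tuple over $\mathbb T$.

We read conjunctions as sets of conjuncts, with $\top$ the empty conjunction. (To avoid this convention, add the axiom $\{\top\}\,\epsilon\,\{\top\}$. Sequencing with it collapses a precondition $\top\wedge\dots\wedge\top$ to $\top$, which is all we need.)

A *$\mathbb T$-proof space* is a set $\mathcal H$ of triples closed under these rules. It is *finitely generated* if it is the closure of a finite set. It *proves $\mathcal P$ safe* if all its triples are valid and it contains $\{\top\}\,\rho\,\{\bot\}$ for every error run $\rho$ of every $\mathbf P_i$.

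**Lemma 4.1 (Soundness).** *The three rules preserve validity.*

## 5 Relative Completeness

We first recall the two hypotheses of the theorem. We then define residues and use them to build the proof space.

### 5.1 Invariants and Bases

An *Ashcroft assertion of width* $k\ge0$ is a sentence $\Phi=\forall u_1,\dots,u_k.\,\varphi[\vec u]$ over three sorts: nodes, data and locations. Its vocabulary consists of $\mathcal V_{\mathsf{Node}}$, the vocabulary of $\mathbb D$, a constant for each location, and two function symbols $\mathsf{loc}$ and $\mathsf{val}$ on nodes. A state $(\lambda,\mu)$ interprets these two symbols as $\lambda$ and $\mu$. The formula $\varphi$ may quantify over data and locations, but not over nodes. Consequently, the truth of $\varphi[\vec a]$ depends only on the state of $N(\vec a)$.

**Definition 5.1.** $\Phi$ is an *Ashcroft invariant* for $\mathcal P$ if the following hold in every $\mathbf P_i$.

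- *Initialization.* Every state $(\lambda_{\mathrm{init}},\mu)$ satisfies $\Phi$.
- *Continuation.* Transitions preserve $\Phi$.
- *Safety.* No state satisfying $\Phi$ has a node at $l_{\mathrm{err}}$.

**Definition 5.2.** For $\mathcal J\subseteq\mathcal I$, the family $\{\mathbb T_j\}_{j\in\mathcal J}$ is a *basis of rank* $r$ if every $r$-tuple over any $\mathbb T_i$ lies in the image of an embedding $\mathbb T_j\hookrightarrow\mathbb T_i$ with $j\in\mathcal J$.

From now on, fix an Ashcroft invariant $\Phi=\forall\vec u.\,\varphi$ of width $k$ for $\mathcal P$. Fix also a basis $\{\mathbb T_j\}_{j\in\mathcal J}$ of rank $k+1$ in which $\mathcal J$ and every $\mathbb T_j$ are finite.

### 5.2 Residues of an Invariant

Let $\lambda$ be a location map on $\mathbb T_i$, and let $\vec a\in\mathbb T_i^k$. Form $\varphi^\lambda[\vec a]$ from $\varphi$ as follows.

1. Expand each location quantifier into a finite conjunction or disjunction.
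2. Replace each atomic formula about nodes or locations by its truth value at $\vec a$ and $\lambda$.
3. Replace each term $\mathsf{val}(t[\vec u])$ by $\mathsf{val}(c)$, where $c=t(\vec a)$.

The result is an assertion whose nodes lie in $N(\vec a)$. By construction,

$$\mu\models\varphi^\lambda[\vec a]\quad\Longleftrightarrow\quad(\lambda,\mu)\models\varphi[\vec a].\tag{1}$$

**Definition 5.3 (Residue).**

$$R(\lambda,\vec a):=\begin{cases}\bot&\text{if }\lambda(c)=l_{\mathrm{err}}\text{ for some }c\in N(\vec a),\\ \top&\text{if }\lambda(c)=l_{\mathrm{init}}\text{ for all }c\in N(\vec a),\\ \varphi^\lambda[\vec a]&\text{otherwise.}\end{cases}$$

Taken together, the residues say exactly what $\Phi$ says. They also commute with embeddings as formulas, not merely up to equivalence, which is what Sequencing requires.

**Lemma 5.1.**

*(a) A state $(\lambda,\mu)$ of $\mathbf P_i$ satisfies $\Phi$ if and only if $\mu\models R(\lambda,\vec a)$ for all $\vec a\in\mathbb T_i^k$.*

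*(b) For an embedding $f:\mathbb T_j\hookrightarrow\mathbb T_i$, a location map $\lambda$ on $\mathbb T_i$, and $\vec b\in\mathbb T_j^k$, the assertions $f(R(\lambda\circ f,\vec b))$ and $R(\lambda,f(\vec b))$ are identical.*

### 5.3 A Single Axiom Scheme

For every $j\in\mathcal J$, every control step $\kappa\xrightarrow{\sigma:w}\kappa'$ of $\mathbf P_j$, and every $\vec b\in\mathbb T_j^k$, take the triple

$$\Big\{\bigwedge_{\vec c\in\mathbb T_j^k}R(\kappa,\vec c)\Big\}\ \langle\sigma:w\rangle\ \big\{R(\kappa',\vec b)\big\}.\tag{Step}$$

There are finitely many such triples, because $\mathcal J$, $\Sigma$, $\mathbf L$ and the basis topologies are finite. Let $\mathcal H$ be the $\mathbb T$-proof space they generate.

**Lemma 5.2.** *Every triple in $\mathcal H$ is valid.*

To derive the residue of $\vec a$ after a step by a node $v$, we look at a copy of a basis topology containing the $k+1$ nodes $v,\vec a$. The corresponding axiom asks only for finitely many residues from before that step. This gives the following lemma.

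**Lemma 5.3.** *If a nonempty run $\rho$ of $\mathbf P_i$ ends in the location map $\lambda'$, then $\{\top\}\,\rho\,\{R(\lambda',\vec a)\}\in\mathcal H$ for every $\vec a\in\mathbb T_i^k$.*

Applying the lemma to a tuple that sees the error location yields the main result.

**Theorem 5.4 (Relative Completeness; [2, Theorem 6.5]).** *Let $\mathbb T$ be a universal structure for a parameterized program $\mathcal P$. Suppose that $\mathcal P$ has an Ashcroft invariant of width $k$, and that its topologies have a finite basis of rank $k+1$ whose members are finite. Then some finitely generated $\mathbb T$-proof space proves $\mathcal P$ safe.*

## 6 Related Work

**Completeness of Proof Spaces.** Farzan, Kincaid and Podelski [4] introduced proof spaces and proved their completeness relative to Ashcroft invariants on the star topology. The general theorem is due to Cheng and Farzan [2], whose proof is the closest to ours. We take from it the idea of transporting one step from a basis topology by symmetry. Substituting concrete locations into assertions also occurs there, in the final translation [2, Lemma 6.4], and assertions indexed by control points go back to Floyd [5].

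Our contribution is the definition of residues, with its $\bot$ and $\top$ cases, and the forward induction it supports. These remove the extended proof system, the induction over derivations, and the separate initialization and safety triples. They also replace the disjunctive normal form argument of [2, Proposition 6.2] by direct evaluation.

**Local Reasoning About Quantified Invariants.** Checking a universal invariant on small instances is familiar from invisible invariants [7] and from thread modularity at many levels [6]. In later work, Cheng and Farzan [3] use bases of rank $k+1$ to prove a cut-off theorem for Ashcroft invariants. They also split an invariant into data formulas indexed by quantifier-free types, in order to search for invariants with Horn clauses. Residues play a similar role but need no enumeration of types. Those results concern checking and finding invariants, whereas Theorem 5.4 concerns derivability in a proof space.

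## A Proofs

### A.1 Proofs from Section 4

**Proof of Lemma 4.1.** Sequencing and Conjunction are immediate when all triples are read on valuations of $\mathbb T$.

For Symmetry, let $\beta$ be the local isomorphism. A valuation $\mu$ satisfies $\beta(A)$ exactly when $\mu\circ\beta$ satisfies $A$. For each node $v$ of the triple, $\beta$ restricts to a local isomorphism from $v$ to $\beta(v)$, so $\mu\mapsto\mu\circ\beta$ turns executions of $\langle\sigma:\beta(v)\rangle$ into executions of $\langle\sigma:v\rangle$. It therefore turns any counterexample to the renamed triple into a counterexample to the original. ∎

### A.2 Proofs from Section 5

**Proof of Lemma 5.1.** (a) Suppose $(\lambda,\mu)\models\Phi$. By Safety, the first case of Definition 5.3 never applies. In the second case the residue is $\top$, and in the third it holds by (1).

Conversely, suppose $\mu$ satisfies all residues, and fix $\vec a$. The first case cannot apply, and in the third $(\lambda,\mu)\models\varphi[\vec a]$ by (1). In the second, $\lambda$ agrees with $\lambda_{\mathrm{init}}$ on $N(\vec a)$, so $(\lambda,\mu)\models\varphi[\vec a]$ by Initialization.

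(b) Since $f(N(\vec b))=N(f(\vec b))$, the same case of Definition 5.3 applies to both residues. In the third case, the node atoms have equal truth values because $f$ is an embedding. The identity $f(t(\vec b))=t(f(\vec b))$ shows that the location atoms also have equal truth values, and that $f$ renames each data term on one side to the corresponding term on the other. ∎

**Proof of Lemma 5.2.** By Lemma 4.1, it suffices to check (Step), and we may use valuations on $\mathbb T_j$. Suppose $\mu$ satisfies the precondition and $\langle\sigma:w\rangle$ relates $\mu$ to $\mu'$. Then $(\kappa,\mu)\models\Phi$ by Lemma 5.1(a), so $(\kappa',\mu')\models\Phi$ by Continuation. Lemma 5.1(a) now gives $\mu'\models R(\kappa',\vec b)$. ∎

**Proof of Lemma 5.3.** We use induction on the length of $\rho$, for all $\vec a$ at once. Write $\rho=\rho_0\langle\sigma:v\rangle$, where $\rho_0$ ends in $\lambda$.

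The basis has rank $k+1$, so there are $j\in\mathcal J$, an embedding $f:\mathbb T_j\hookrightarrow\mathbb T_i$, and $w,\vec b$ in $\mathbb T_j$ with $f(w)=v$ and $f(\vec b)=\vec a$. Since $f$ is injective and $P_j(w)=P_i(v)$,

$$\lambda\circ f\xrightarrow{\sigma:w}\lambda'\circ f$$

is a control step of $\mathbf P_j$. Take the instance of (Step) for this step and $\vec b$, and rename it by $f$ using Symmetry. By Lemma 5.1(b), the result is

$$\Big\{\bigwedge_{\vec c\in f(\mathbb T_j)^k}R(\lambda,\vec c)\Big\}\ \langle\sigma:v\rangle\ \big\{R(\lambda',\vec a)\big\}\ \in\ \mathcal H.\tag{2}$$

If $\rho_0$ is empty, then $\lambda=\lambda_{\mathrm{init}}$. Every conjunct of the precondition is then $\top$, and (2) is the required triple.

Otherwise, the induction hypothesis gives $\{\top\}\,\rho_0\,\{R(\lambda,\vec c)\}\in\mathcal H$ for each of the finitely many $\vec c$ in (2). Combine these by Conjunction, and append (2) by Sequencing. ∎

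**Proof of Theorem 5.4.** The space $\mathcal H$ is finitely generated, and it is valid by Lemma 5.2. Let $\rho$ be an error run of $\mathbf P_i$, ending in $\lambda'$ with $\lambda'(e)=l_{\mathrm{err}}$. It is nonempty because $l_{\mathrm{init}}\ne l_{\mathrm{err}}$.

Put $\vec a=(e,\dots,e)\in\mathbb T_i^k$. Then $e\in N(\vec a)$. This is clear for $k\ge1$. For $k=0$, if $e$ were outside $N(\vec a)$, then moving $e$ to $l_{\mathrm{err}}$ in a state $(\lambda_{\mathrm{init}},\mu)$ would leave $\Phi=\varphi[\vec a]$ true, contradicting Safety.

Hence $R(\lambda',\vec a)=\bot$, and Lemma 5.3 gives $\{\top\}\,\rho\,\{\bot\}\in\mathcal H$. ∎
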